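# The optimal rate of confluence of geodesics in Liouville quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma\in(0,2)$. We prove that almost surely, any $\gamma$-LQG geodesic in a bounded region which stays within a small distance $\varepsilon$ of another geodesic lies on it, except for a time $C\varepsilon\log(1/\varepsilon)$ at each end. We also prove that this rate is optimal. This establishes, in a sharper form, a conjecture of Bhatia and Kavvadias. We further show that for large $k$ the probability that $k$ disjoint geodesics cross an annulus with radii $r\le R/2$ is $(r/R)^{\Theta(k^2)}$.

## 1. Introduction

Fix $\gamma\in(0,2)$. Let $h$ be a whole-plane Gaussian free field (GFF) with circle averages $h_r(z)$, normalized by $h_1(0)=0$. Let $D=D_h$ be the $\gamma$-Liouville quantum gravity (LQG) metric [DDDF, GM2]. A *geodesic* is a shortest $D$-path. We parametrize it by length and identify it with its range. We write $d_H$ for the Hausdorff distance induced by $D$, and $B_r(z)$ for Euclidean discs.

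### Previous results

Gwynne and Miller [GM1] proved confluence at a *fixed* point $z$: a.s., for every $s>0$ there is $t>0$ such that all geodesics from $z$ of length at least $s$ agree on $[0,t]$. This is the analogue of Le Gall's theorem for the Brownian map [LG]. Gwynne, Pfeffer and Sheffield [GPS] extended it to geodesics starting near a fixed point. Gwynne [G] bounded the number of geodesics between any two points.

The strongest known confluence results concern all geodesics at once.

* **General $\gamma$.** Bhatia and Kavvadias [BK] proved that if geodesics $P_n$ converge to a geodesic $P$, then $P_n$ eventually agrees with $P$ away from its endpoints. Their theorem gives no rate. They conjecture [BK, Remark 3] that geodesics at Hausdorff distance $\varepsilon$ agree outside $\varepsilon^{1-o(1)}$-neighbourhoods of their endpoints, and note that this does not appear tractable by their methods.
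* **The Brownian map ($\gamma=\sqrt{8/3}$).** Miller and Qian [MQ2, Theorems 1.1 and 1.2] proved the rate $\varepsilon^{1-o(1)}$. Under the stronger assumption of closeness in their "one-sided" Hausdorff distance they proved the rate $C\varepsilon\log(1/\varepsilon)$, which they believe to be optimal for that distance.

### New results

**Theorem 1 (Optimal rate).** *There are constants $0<c<C<\infty$, depending only on $\gamma$, such that a.s. the following holds for every nonempty bounded open $U\subset\mathbb C$ and all sufficiently small $\varepsilon>0$.*

**(a)** *Let $\delta=C\varepsilon\log(1/\varepsilon)$. Let $P:[0,T]\to U$ be a geodesic with $T\ge2\delta$, and let $P'$ be a geodesic with $\max_t D(P(t),P')\le\varepsilon$. Then $P([\delta,T-\delta])\subset P'$.*

**(b)** *$U$ contains two disjoint geodesics $P,P'$, each of length at least $c\,\varepsilon\log(1/\varepsilon)$, with $d_H(P,P')\le\varepsilon$.*

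If $d_H(P,P')\le\varepsilon$, the lengths of $P$ and $P'$ differ by at most $2\varepsilon$, so each endpoint of $P'$ is within $5\varepsilon$ of an endpoint of $P$. Applying (a) in both directions shows that $P\triangle P'$ lies within distance $\delta+5\varepsilon$ of the endpoints of $P$. Thus (a) proves the conjecture of [BK]. Even for $\gamma=\sqrt{8/3}$, it improves the rate known for the Hausdorff distance. By (b), only the constant can be improved further.

Let $\mathrm{Arm}_k(r,R)$ be the event that there are $k$ pairwise disjoint geodesics, each meeting both $\partial B_r(0)$ and $\partial B_R(0)$.

**Theorem 2 (Disjoint crossings).** *There are $k_0,c,C>0$, depending only on $\gamma$, such that for all $k\ge k_0$ and $R\ge2r>0$,*
$$(r/R)^{Ck^2}\le \mathbb P[\mathrm{Arm}_k(r,R)]\le (r/R)^{ck^2}.$$

The conclusion of the theorem of [GM1] fails at exceptional points, such as interior points of geodesics. The following quantitative substitute holds at every point.

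**Theorem 3 (Confluence at every point).** *There is $K=K(\gamma)<\infty$ such that a.s., for every bounded $U$, all sufficiently small $s$ and every $z\in U$, the geodesics from $z$ of length at least $s$ have at most $K$ distinct restrictions to $[0,s^K]$.*

### Method

The upper bounds use the qualitative theorem of [BK] as an input. Compactness turns it into a local event of probability close to one (Section 3). We then prove a Peierls estimate for this event which holds for all trees of dyadic squares at once (Section 4). We apply it to the tree of squares in which a geodesic spends a time at least of order $\varepsilon$ (Section 5). The Euclidean scale thus adapts to the field, and nothing is lost in converting between Euclidean and LQG distances.

The lower bounds (Section 6) do not use [BK]. We build parallel channels on a cylinder and balance their lengths by a feedback rule.

Several ideas are borrowed. Near-independence of the GFF in concentric annuli, or in discs of equal size, is used in [MQ1, GM1, GM2]; Lemma 6 extends it to arbitrary disjoint annuli. Steering geodesics by Cameron–Martin shifts is used in [GM2, BK]. Finite-range decompositions of the field are used in [DDDF]. Theorem 2 is analogous to Aizenman's bounds for spanning clusters in percolation [A].

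## 2. Inputs

Constants $c,C$ are deterministic, depend only on $\gamma$, and may change from line to line. Let $\xi=\gamma/d_\gamma$, where $d_\gamma$ is the LQG dimension, and let $Q=2/\gamma+\gamma/2$. We use the following almost sure properties [DFGPS, GM2, GM3]. Properties (M2)–(M4) also hold for a GFF plus a continuous function.

* **(M1)** $D$ is a length metric inducing the Euclidean topology, and closed $D$-bounded sets are compact.
* **(M2)** For a deterministic open set $V$, the internal metric $D^V$ (defined using paths in $V$) is determined by $h|_V$.
* **(M3)** Simultaneously for all continuous $f$, adding $f$ to the field multiplies the length element by $e^{\xi f}$.
* **(M4)** A deterministic conformal map $\varphi:V\to V'$ pulls $D_h^{V'}$ back to the LQG metric on $V$ of the field $h\circ\varphi+Q\log|\varphi'|$.
* **(M5)** There are deterministic $0<\chi<\chi'$ such that, on each bounded set, $|u-v|^{\chi'}\le D(u,v)\le|u-v|^{\chi}$ whenever $|u-v|$ is small enough.

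We use three facts about geodesics. Each holds a.s. for all geodesics simultaneously.

* **(SC)** If geodesics $P_n$ converge in $d_H$ to a geodesic $P$, and $x\in P$ is not an endpoint of $P$, then $x\in P_n$ for all large $n$ [BK, Theorem 2].
* **(U)** If $P:[0,T]\to\mathbb C$ is a geodesic and $0<s<t<T$, then $P|_{[s,t]}$ is the only geodesic between its endpoints [BK, Proposition 5].
* **(F)** Any two points are joined by at most $m_0$ geodesics, where $m_0$ is deterministic [G]. This is used only for Theorem 3.

Put $\|f\|_\nabla^2=\frac1{2\pi}\int|\nabla f|^2$. If $f$ is deterministic and in the Cameron–Martin space of $h$, the Cameron–Martin formula and Cauchy–Schwarz give
$$\mathbb P[h+f\in E]\le e^{\|f\|_\nabla^2/2}\,\mathbb P[h\in E]^{1/2}.\tag{1}$$
The same holds for a zero-boundary GFF. Besides the Markov property of the GFF, we use three general tools.

* *Anderson's inequality* [An]: $\mu(K+x)\le\mu(K)$ for a centred Gaussian measure $\mu$ and a closed symmetric convex set $K$.
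* *The Gaussian correlation inequality* [R]: $\mu(K\cap K')\ge\mu(K)\mu(K')$ for two such sets.
* *The Lovász local lemma* [EL]: suppose each of $n$ events fails with probability at most $2^{-d-1}$ and is independent of the family formed by all but at most $d$ of the others. Then all $n$ events hold with probability at least $2^{-n}$.

## 3. Good annuli

For $z\in\mathbb C$ and $r>0$, put
$$A(z,r)=\{u:r<|u-z|<8r\},\qquad V=\{u:2r<|u-z|<7r\},\qquad \Gamma=\partial B_{4r}(z).$$
Let $\rho=D(\Gamma,\partial V)$ and $W=\{u:D(u,\Gamma)\le\rho/2\}$. Then $W$ is a compact subset of $V$.

Let $\mathcal G$ be the set of geodesics in $W$ of length at most $\rho/4$, including constant paths. Let $\mathcal G_0\subset\mathcal G$ consist of those which start on $\Gamma$ and have length exactly $\rho/8$. By Arzelà–Ascoli, both sets are compact under uniform convergence of constant-speed parametrizations. Define
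$$\theta=\frac{\rho}{16}\wedge\inf\Big\{\max_{u\in P}D(u,P') : P\in\mathcal G_0,\ P'\in\mathcal G,\ P\cap P'=\emptyset\Big\}.$$
Let $L<\infty$ be the infimum of the lengths of loops in $V$ which separate its two boundary circles.

Given $\Lambda\ge1$, call $A(z,r)$ **good** if $L\le\Lambda\theta$ and some set of at most $\Lambda$ points of $W$ meets every member of $\mathcal G_0$. Otherwise call it **bad**.

**Lemma 4.** *Goodness is determined by $h|_V$ modulo additive constants. Its probability does not depend on $(z,r)$, and tends to $1$ as $\Lambda\to\infty$.*

*Proof.* The objects $\rho,W,L$ are determined by $D^V$. A path from $W$ which leaves $V$ has length at least $\rho/2$, so $D\wedge\frac\rho2=D^V\wedge\frac\rho2$ on $W\times W$. Hence $\mathcal G,\mathcal G_0,\theta$ are also determined by $D^V$. Goodness is unchanged if $D$ is multiplied by a constant. The first two claims now follow from (M2)–(M4) and the scale and translation invariance of $h$ modulo constants.

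It remains to show that a.s. the annulus is good for some $\Lambda$. Suppose $\theta=0$. Then there are disjoint $P_n\in\mathcal G_0$ and $P_n'\in\mathcal G$ with $\max_{u\in P_n}D(u,P_n')\to0$. Along a subsequence they converge to geodesics $P\subset P'$. The midpoint of $P$ is an interior point of both limits. By (SC) it lies in $P_n\cap P'_n$ for large $n$, a contradiction. So $\theta>0$.

Again by (SC), each $P\in\mathcal G_0$ has a neighbourhood in $\mathcal G_0$ whose members all contain the midpoint of $P$. By compactness, a finite set meets every member of $\mathcal G_0$. ∎

Say that a geodesic $P$ is **$\varepsilon$-shadowed** if there is a geodesic $P'$ *disjoint* from $P$ with $\max_{u\in P}D(u,P')\le\varepsilon$.

**Lemma 5.** *Suppose $A(z,r)$ is good.*

1. *Some set of at most $\Lambda$ points of $V$ meets every geodesic which meets both $B_r(z)$ and $\mathbb C\setminus B_{8r}(z)$.*
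2. *An $\varepsilon$-shadowed geodesic with both endpoints outside $B_{8r}(z)$ spends time at most $\Lambda\varepsilon$ in $B_r(z)$.*

*Proof.* A geodesic as in (1) travels from $\Gamma$ to $\partial V$, so it contains a member of $\mathcal G_0$. This proves (1).

For (2), let $P$ be shadowed by $P'$, and assume that $P$ meets $B_r(z)$. Any separating loop in $V$ is met by $P$ both before its first visit and after its last visit to $B_r(z)$. Since $P$ is a geodesic, it spends time at most $L\le\Lambda\theta$ in $B_r(z)$. So it suffices to show that $\theta\le\varepsilon$.

Suppose that $\varepsilon<\theta$, so that $\varepsilon<\rho/16$. Choose $P_0\in\mathcal G_0$ contained in $P$. Let $P_0'$ be the smallest segment of $P'$ containing all points of $P'$ within distance $\varepsilon$ of $P_0$. Its length is at most $\rho/8+2\varepsilon\le\rho/4$, and it lies within distance $\rho/8+\varepsilon+\rho/4\le\rho/2$ of $\Gamma$. Hence $P_0'\in\mathcal G$. The pair $(P_0,P_0')$ shows that $\theta\le\varepsilon$, a contradiction. ∎

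## 4. A Peierls estimate across all scales

**Lemma 6.** *For every $q>0$ there is $\Lambda$ such that any $n$ deterministic, pairwise disjoint annuli $A_j=A(z_j,r_j)$ are all bad with probability at most $q^n$.*

The radii are arbitrary, and the annuli may surround one another.

*Proof.* Goodness ignores additive constants, so we may normalize $h$ on a circle disjoint from the annuli. By the Markov property, $h|_{A_j}=\mathring h_j+\mathfrak h_j$. Here the $\mathring h_j$ are independent zero-boundary GFFs, and they are independent of the family of harmonic functions $(\mathfrak h_j)$. Put
$$A_j'=\{u:\tfrac32r_j<|u-z_j|<\tfrac{15}2r_j\},\qquad Y_j=\int_{A_j'}|\nabla\mathfrak h_j|^2 .$$
By scale and translation invariance, $\mathbb EY_j=C_0$ for an absolute constant $C_0<\infty$.

Together the gradients $\nabla\mathfrak h_j$ form a centred Gaussian vector $G$ in $L^2(\bigcup A_j';\mathbb R^2)$, whose covariance operator has trace $C_0n$. For a smooth vector field $F$ compactly supported in $\bigcup A'_j$, independence gives
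$$\operatorname{Var}\langle G,F\rangle\le\operatorname{Var}\langle\nabla h,F\rangle\le2\pi\|F\|_2^2 .$$
So the eigenvalues $\lambda_i$ of the covariance operator are at most $2\pi$. Therefore
$$\mathbb E\exp\Big(\frac1{8\pi}\sum_jY_j\Big)=\prod_i\Big(1-\frac{\lambda_i}{4\pi}\Big)^{-1/2}\le e^{C_0n/4\pi}.$$
By Markov's inequality we can choose $K=K(q)$ with $\mathbb P[\sum Y_j>Kn]\le(q/2)^n$. Off this event, at least $n/2$ indices satisfy $Y_j\le2K$.

Condition on the harmonic functions and consider such an index $j$. Subtract from $\mathfrak h_j$ its mean on $A_j'$. Multiply the result by a rescaled copy of a fixed cutoff function, supported in $A_j'$ and equal to $1$ on the annulus $V$ associated with $A_j$. By the Poincaré inequality, the resulting function $f$ has $\|f\|_\nabla^2\le CK$.

By (1), the conditional probability that $A_j$ is bad is at most $e^{CK}p_\Lambda^{1/2}$, where $p_\Lambda$ is the probability that $A(0,1)$ is bad for a zero-boundary GFF on $A(0,1)$. By Lemma 4 and local absolute continuity, $p_\Lambda\to0$ as $\Lambda\to\infty$. Choose $\Lambda$ with $e^{CK}p_\Lambda^{1/2}\le(q/2)^2$. By conditional independence, all the annuli are bad with probability at most $2(q/2)^n\le q^n$. ∎

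Dyadic squares are half-open. For a dyadic square $S$ with centre $z_S$ and side $\ell_S$, put $S^*=B_{128\ell_S}(z_S)$. The *two annuli of $S$* are $A(z_S,\ell_S)$ and $A(z_S,16\ell_S)$. Call $S$ **good** if at least one of them is good, and **bad** otherwise. By Lemma 5, a good square has the following properties.

* **(G1)** Some set of at most $\Lambda$ points of $S^*$, each at Euclidean distance at least $\ell_S$ from $S$, meets every geodesic which meets both $S$ and $\mathbb C\setminus S^*$.
* **(G2)** For every $\varepsilon>0$, an $\varepsilon$-shadowed geodesic with no endpoint in $S^*$ spends time at most $\Lambda\varepsilon$ in $S$.

**Lemma 7.** *There is an absolute constant $c_0>0$ such that, among the annuli of any $M$ distinct dyadic squares, at least $c_0M$ are pairwise disjoint.*

*Proof.* Process the squares in order of nondecreasing side. If the current square has an annulus disjoint from all annuli selected so far, select one such annulus. Otherwise reject the square. Let $n$ be the number of selected annuli and $X$ the set of their centres. We show that only $O(n)$ squares are rejected.

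Let $S$ be rejected, and write $\ell=\ell_S$. Its inner annulus meets a selected annulus $A(x,r)$, and its outer annulus meets a selected annulus $A(y,r')$, with $r,r'\le16\ell$.

*Case 1: $\max(r,r')\ge\ell/8$.* Then some selected annulus has radius parameter in $[\ell/8,16\ell]$ and centre within $256\ell$ of $z_S$. Each selected annulus arises in this way for $O(1)$ squares $S$.

*Case 2: $r,r'<\ell/8$.* Then $|x-z_S|<9\ell$ and $15\ell<|y-z_S|<129\ell$, so $6\ell<|x-y|<138\ell$.

Fix an increasing family $(X_j)_{j\in\mathbb Z}$ in which $X_j$ is a maximal $2^{-j}$-separated subset of $X$. (Start from a single point for very negative $j$, and extend successively.) Write $\ell=2^{-j}$, and choose $x',y'\in X_j$ within $\ell$ of $x,y$. Then $0<|x'-y'|<2^8\ell$, so $x'$ and $y'$ do not both lie in $X_{j-8}$. Hence some point of $X_j\setminus X_{j-8}$ is within $130\ell$ of $z_S$.

A point of $X$ lies in $X_j\setminus X_{j-8}$ for at most eight values of $j$. So each point of $X$ arises in this way for $O(1)$ squares. ∎

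By Lemmas 6 and 7, we can **fix $\Lambda$ from now on** so that
$$\text{any $M$ distinct deterministic dyadic squares are all bad with probability at most }2^{-12M}.\tag{2}$$

Let $\mathcal R$ be a finite set of disjoint dyadic squares. A **forest over $\mathcal R$** is a finite family $\mathcal T$ of dyadic subsquares of members of $\mathcal R$ which contains the parent of each square in $\mathcal T\setminus\mathcal R$. Let $\partial\mathcal T$ be the set of squares outside $\mathcal T$ which either belong to $\mathcal R$ or are children of members of $\mathcal T$. These squares partition $\bigcup\mathcal R$, and
$$|\partial\mathcal T|\le|\mathcal R|+4|\mathcal T|.\tag{3}$$

**Proposition 8.** *The probability that some forest over $\mathcal R$ has at least $M$ members, at least half of them bad, is at most $2^{|\mathcal R|+1-M}$.*

*Proof.* A forest with $n$ members is specified by recording, in a fixed exploration order, which roots belong to it and which children of each member belong to it. So there are at most $2^{|\mathcal R|+4n}$ such forests. By (2), the probability that at least half the members of a given one are bad is at most $2^n2^{-6n}$. Now sum $2^{|\mathcal R|-n}$ over $n\ge M$. ∎

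For $R\in\mathbb N$, let $\mathcal R_R$ be the set of unit dyadic squares in $[-R,R)^2$. By Proposition 8, a.s. for every $R$ there is a finite $M_R$ such that
$$\text{in every forest over $\mathcal R_R$ with at least $M_R$ members, more than half the members are good.}\tag{4}$$

## 5. The upper bounds

### Proof of Theorem 1(a)

Choose $R$ with $U\subset[-R,R)^2$. Below, how small $\varepsilon$ must be depends on $h$ and $R$, but not on the geodesics.

Let $P:[0,T]\to U$ be $\varepsilon$-shadowed. Let $\mathcal T$ be the family of dyadic subsquares of members of $\mathcal R_R$ in which $P$ spends time more than $\Lambda\varepsilon$. It contains the parent of each of its non-root members.

Every $S\in\mathcal T$ has $D$-diameter greater than $\varepsilon$. For small $\varepsilon$, (M5) then gives $\sqrt2\,\ell_S\ge\varepsilon^{1/\chi}$. So $\mathcal T$ is a forest, and at most $C\log(1/\varepsilon)$ side lengths occur in it.

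By (G2), if $S\in\mathcal T$ is good then $S^*$ contains an endpoint of $P$. For each side length, the number of such squares is bounded by an absolute constant. Hence $\mathcal T$ has at most $C_1\log(1/\varepsilon)$ good members, with $C_1$ deterministic. By (4),
$$|\mathcal T|\le\max\{M_R,\,2C_1\log(1/\varepsilon)\}.$$
The squares of $\partial\mathcal T$ cover $P$, and $P$ spends time at most $\Lambda\varepsilon$ in each of them. By (3), for small $\varepsilon$,
$$T\le\Lambda\varepsilon\,(4R^2+4|\mathcal T|)<\delta_0:=9\Lambda C_1\,\varepsilon\log(1/\varepsilon).$$

Now let $P,P'$ be as in (a), with $\delta=2\delta_0$. By what we have just shown, every segment of $P$ of length $\delta_0$ meets $P'$. So there are $s\in[\delta_0,2\delta_0]$ and $t\in[T-2\delta_0,T-\delta_0]$ with $P(s),P(t)\in P'$. By (U), the segment of $P'$ between these points is $P([s,t])$. This contains $P([\delta,T-\delta])$. ∎

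### Proof of the upper bound in Theorem 2

By scaling we may take $r=1$. Let $J=\lfloor\log_2R\rfloor\ge1$. For $0\le j<J$, let $\mathcal R^j$ be the set of dyadic squares of side $2^{j-10}$ which meet the ring
$$Z_j=\{\tfrac54 2^j\le|z|\le\tfrac74 2^j\}.$$
The number $N_0=|\mathcal R^j|$ is an absolute constant. Every dyadic subsquare $S$ of a member of $\mathcal R^j$ satisfies $S^*\subset\{2^j<|z|<2^{j+1}\}$. In particular, the squares of $\mathcal R=\bigcup_j\mathcal R^j$ are disjoint.

Suppose that $k$ geodesics realize $\mathrm{Arm}_k(1,R)$. Let $\mathcal T_j$ consist of the dyadic subsquares of members of $\mathcal R^j$ which meet more than $\Lambda$ of them. The geodesics are disjoint compact sets, so $\mathcal T_j$ is finite and is a forest. By (G1), all its members are bad.

Each of the geodesics crosses $Z_j$. So the squares of $\partial\mathcal T_j$ which it meets have total Euclidean diameter at least $2^{j-1}$. Each square of $\partial\mathcal T_j$ meets at most $\Lambda$ of the geodesics, and these squares have total area at most $\pi4^{j+1}$. By Cauchy–Schwarz,
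$$k\,2^{j-1}\le\sqrt2\,\Lambda\sum_{S\in\partial\mathcal T_j}\ell_S\le\sqrt2\,\Lambda\big(\pi4^{j+1}|\partial\mathcal T_j|\big)^{1/2}.$$
Thus $|\partial\mathcal T_j|\ge k^2/(32\pi\Lambda^2)$. By (3), $|\mathcal T_j|\ge ck^2$ for large $k$.

So $\bigcup_j\mathcal T_j$ is a forest over $\mathcal R$ with at least $cJk^2$ members, all of them bad. By Proposition 8, this has probability at most $2^{JN_0+1-cJk^2}$. Since $J\ge\frac12\log_2R$, the bound follows for large $k$. ∎

### Proof of Theorem 3

Let $z\in U\subset[-R,R)^2$. Let $j$ be the least integer with $(129\cdot2^{-j})^\chi<s$. The dyadic squares containing $z$ with sides $1,\frac12,\dots,2^{-3j}$ form a forest with $3j+1$ members. For small $s$, (4) shows that one of them, $S$, is good and has $2^{-3j}\le\ell_S\le2^{-j}$.

By (M5), every geodesic from $z$ of length at least $s$ leaves $S^*$. So it passes through one of the at most $\Lambda$ points $x$ given by (G1). By (M5) again, each of these points satisfies $D(z,x)\ge2^{-3j\chi'}\ge s^{4\chi'/\chi}$ for small $s$. By (F), there are at most $\Lambda m_0$ geodesics from $z$ to these points. Take $K=\max(\Lambda m_0,4\chi'/\chi)$. ∎

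## 6. The lower bounds

Let $m\ge2$ and $n\geq 1$ be integers, and put $N=2n$. We work on the flat cylinder $\mathcal C=\mathbb C/(10m\,\mathrm i\,\mathbb Z)$, with coordinate $\zeta=x+\mathrm iy$. Put $\nu=\pi/(5m)$. The map $\varphi(\zeta)=e^{-\nu\zeta}$ is conformal from $\mathcal C$ onto $\mathbb C\setminus\{0\}$, and it sends $\{x=0\}$ to the unit circle. We use $\varphi$ to identify paths and functions on the two spaces.

Let $\hat h=h\circ\varphi$. Let $\mathrm{len}$ denote LQG length for the field $\hat h$, computed in flat charts. By (M3) and (M4), the $D_h$-length element is
$$(\nu e^{-\nu x})^{\xi Q}\,d\,\mathrm{len}.\tag{5}$$

### 6.1 A regular background

Let $\mathcal Z=\{-1\le x\le N+1\}\subset\mathcal C$. Say that $\hat h$ is **$b$-regular** if the following hold.

* **(R1)** Every path in $\mathcal Z$ of flat diameter at least $1$ has $\mathrm{len}\ge1/b$.
* **(R2)** Any two points of $\mathcal Z$ at flat distance at most $1$ are joined by a path with $\mathrm{len}\le b$ which stays within flat distance $1$ of the segment between them.

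**Lemma 9.** *There are $b\ge2$ and $C$, independent of $m$ and $n$, such that $\hat h$ is $b$-regular with probability at least $e^{-Cmn}$.*

*Proof.* **Decomposition.** Modulo constants, $\hat h$ is the GFF on $\mathcal C$. It has spectral density $2\pi|\omega|^{-2}$, where $\omega\in\mathbb R\times\nu\mathbb Z$. Choose a real radial $\psi\in C_c^\infty(B_{1/2}(0))$, normalized so that
$$\int_0^\infty t\,|\hat\psi(t\omega)|^2\,dt=2\pi|\omega|^{-2}.$$
Splitting this integral at $t=1$, we may realize $\hat h=\phi+g-\bar c$. Here $\phi$ and $g$ are independent centred Gaussian fields, and $\bar c$ is the mean of $\phi+g$ on $\{x=0\}$.

The field $\phi$ is stationary. Its covariance is the periodization of $\int_0^1(\psi*\psi)(\zeta/t)\,dt/t$, which vanishes at distances at least $1$. The law of $\phi$ on a flat disc of radius $4$ depends neither on the disc nor on $m$.

The field $g$ has stationary increments, and $g(0)=0$. For every $l$, its spectral density is at most $C_l|\omega|^{-2}(1+|\omega|)^{-l}$. So $g$ is smooth and $\nabla g$ is stationary. The variances of $\nabla g$ and of each of its derivatives are bounded uniformly in $m$.

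**The fine field.** For an integer point $v\in\mathcal Z$, let $E_v$ be the event that

* (R1) and (R2) hold for the field $\phi$, with constant $b_0$, for paths and pairs of points in $\overline{B_2(v)}$; and
* $|\int_0^1\phi(v+\mathrm it)\,dt|\le b_0$.

This event is determined by $\phi|_{B_4(v)}$. Almost surely it holds for large $b_0$, because the LQG metric of $\phi$ is a length metric inducing the usual topology. (For (R2), subdivide the segment finely and join consecutive points by almost shortest paths.)

Each $E_v$ is independent of the family of all $E_{v'}$ with $v'$ at distance at least $10$ from $v$. Fix $b_0$ large. The local lemma then gives $\mathbb P[\bigcap_vE_v]\ge e^{-Cmn}$. On this intersection, $\phi$ satisfies (R1) and (R2) on all of $\mathcal Z$ with constant $b_0$.

**The smooth field.** Let $\mathcal Z'=\{-2\le x\le N+2\}$, and let $\|\cdot\|$ be the supremum norm on $\mathcal Z'$. By the Sobolev inequality there is a constant $L_0$ such that, on any given unit square, $\sup|\nabla g|\le L_0$ with probability at least $1/2$. By the Gaussian correlation inequality, $\|\nabla g\|\le L_0$ with probability at least $e^{-Cmn}$.

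On that event, consider the vector of values $\lfloor g(v)\rfloor$ at the integer points of $\mathcal Z'$. It has at most $e^{Cmn}$ possible values, since $g(0)=0$ and neighbouring entries differ by at most $L_0+1$. Hence there is a deterministic function $g_0$ with $\mathbb P[\|g-g_0\|\le2L_0+1]\ge e^{-Cmn}$. By Anderson's inequality,
$$\mathbb P[\|g\|\le2L_0+1]\ge e^{-Cmn}.$$

Intersect this event with the independent event $\bigcap_v E_v$. On the intersection $|\bar c|\le b_0+2L_0+1$, so $\|\hat h-\phi\|\le b_0+4L_0+2$. The lemma follows from (M3). ∎

### 6.2 Balancing the channels

This subsection is deterministic. Assume that $\hat h$ is $b$-regular, and set
$$\sigma=9b^4,\qquad H=8b\sigma,\qquad d(y)=\operatorname{dist}(y,10\mathbb Z)\in[0,5].$$
For $0\le i<m$, the $i$-th **channel** is $T_i=\mathcal Z\cap\{|y-10i|\le5\}$. The **core** is the set $\{d\le2,\ 0\le x\le N\}$.

We consider weights $w:\mathcal C\to[1/b,H]$ of the following form. For each $i$, take a function $a_i(x)$ which equals $b$ for $x\le0$, takes values in $\{1/b,b\}$ at $x=1,\dots,N+1$, is linear between consecutive integers, and is constant for $x\ge N+1$. For $|y-10i|\le5$, set
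$$w=a_i(x)\ \text{ if } d\le1,\qquad w=b^3\ \text{ if }2\le d\le3,\qquad w=H\ \text{ if }d\ge4,$$
and interpolate linearly in $d$ in between. There are $2^{m(N+1)}$ such weights, and the functions $\log w$ are uniformly Lipschitz. Note that $w\ge a_i(x)$ on $T_i$. The **cost** of a path is $\int w\,d\,\mathrm{len}$.

**Lemma 10.** *One of these weights has the following two properties.*

1. *For each $i$, some path in $T_i$ from $\{x=0\}$ to the point $(n,10i)$ has cost at most $n+\sigma$.*
2. *Every path in $\{0\le x\le N\}$ from $\{x=0\}$ to a point $u$ has cost at least $x(u)-\sigma$. If the path meets $\{d=5\}$ and $u$ is in the core, its cost is at least $x(u)+2\sigma$.*

*Proof.* Fix a channel $T=T_i$, and write $a=a_i$ and $p_j=(j,10i)$. For $u\in T$, let $\Phi(u)$ be the infimal cost of a path in $T$ from $\{x=0\}$ to $u$. For integers $0\le j\le N$, let $\Phi_j=\inf\{\Phi(u):x(u)=j\}$.

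The sequence $\Phi_j$ is nondecreasing and $\Phi_0=0$. Also, $\Phi_j$ depends on $a$ only through $a|_{[0,j]}$. So we may define $a$ recursively by
$$a(j+1)=\begin{cases}b&\text{if }\Phi_j\le j,\\ 1/b&\text{if }\Phi_j>j,\end{cases}\qquad 0\le j\le N.$$

**Step 1: a lower bound on $\Phi$.** If $a=b$ on $[k,k+1]$, then (R1) gives $\Phi_{k+1}\ge\Phi_k+1$. Given $j$, let $l\le j$ be maximal with $\Phi_l\ge l$. Then $a=b$ on $[l+2,j]$, so $\Phi_j\ge j-2$. Hence
$$\Phi(u)\ge x(u)-3\qquad\text{for }u\in T\text{ with }0\le x(u)\le N.\tag{6}$$

**Step 2: an upper bound on $\Phi$.** By (R2), the following connections exist inside $T$.

* $p_k$ is joined to $p_{k+1}$ at cost at most $b^2$. If $a=1/b$ on $[k-1,k+2]$, the cost is at most $1$.
* A core point $u$ is joined to $p_{\lfloor x(u)\rfloor}$ at cost at most $3b^4$, using three steps which stay in $\{d\le3\}$.

We claim that
$$\Phi(p_j)\le\Phi_j+4b^4.\tag{7}$$
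Consider a path in $T\cap\{0\le x\le j\}$ from $\{x=0\}$ to $\{x=j\}$. By (R1), crossing a strip $\{k\le x\le k+1\}$ within $\{d\ge 2\}$ costs at least $b^2$. If the path avoids the core, its cost is therefore at least $jb^2\ge\Phi(p_j)$. Otherwise, let $u$ be its last core point and put $l=\lfloor x(u)\rfloor$. The cost of the path is at least $\Phi(u)+(j-l-1)b^2$, whereas $\Phi(p_j)\le\Phi(u)+3b^4+(j-l)b^2$. This proves (7).

Given $j$, now let $l\le j$ be maximal with $\Phi_l\le l$. Then $a=1/b$ on $[l+2,j+1]$. So each step from $p_l$ towards $p_j$, except possibly the first three, costs at most $1$. Applying (7) at $l$ gives
$$\Phi(p_j)\le l+4b^4+3b^2+(j-l)\le j+5b^4 .$$
Consequently
$$\Phi(u)\le x(u)+8b^4\qquad\text{if $u\in T$ is in the core or has }x(u)=0.\tag{8}$$
Making this choice of $a_i$ in every channel proves property 1.

**Step 3: paths which change channel.** Take a path as in property 2. Cut it when it first meets $\{d=5\}$, then when it next meets the core, then when it next meets $\{d=5\}$, and so on. This produces finitely many pieces, which we call alternately *channel pieces* and *wall pieces*. Write $\Delta x$ for the increment of $x$ along a piece.

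A channel piece lies in one channel, and it starts in the core or on $\{x=0\}$. By (6), (8) and the triangle inequality for $\Phi$, its cost is at least $\Delta x-8b^4-3\ge\Delta x-(\sigma-1)$.

A wall piece lies in $\{d\ge2\}$. By (R1), its cost is at least $b^2\lfloor|\Delta x|\rfloor\ge\max\{0,2(\Delta x-1)\}\ge\Delta x-1$. If it ends in the core, it crosses $\{4\le d\le5\}$, so it also costs at least $H/b=8\sigma$. Averaging the bounds $2(\Delta x-1)$ and $8\sigma$, it then costs at least $\Delta x-1+4\sigma$.

Let $J$ be the number of wall pieces which end in the core. There are at most $J+1$ pieces of each type. So the total cost is at least
$$x(u)-(J+1)\sigma+4J\sigma=x(u)+(3J-1)\sigma .$$
If the path meets $\{d=5\}$ and ends in the core, then $J\ge1$. This proves property 2. ∎

### 6.3 From weights to geodesics

For an open disc $O$, let $F(O;\varepsilon,t)$ be the event that $O$ contains two disjoint geodesics such that

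* each has length at least $t$, and at most the distance from its terminal point to $\partial O$; and
* their Hausdorff distance for the internal metric $D^O$ is at most $\varepsilon$.

A $D^O$-geodesic which satisfies this upper bound on its length is automatically a $D$-geodesic. So the event is determined by $h|_O$. It is also increasing in $O$.

**Proposition 11.** *There are $n_0,C,C_2$ such that for all $m\ge2$ and $n\ge n_0$,*
$$\mathbb P\big[\mathrm{Arm}_m(e^{-\pi n/(5m)},1)\big]\ge e^{-Cmn}\qquad\text{and}\qquad\mathbb P\big[F(B_1(0);C_2,n/C_2)\big]\ge e^{-Cn}.$$

*Proof.* Let $\beta(x)$ be the piecewise linear cutoff which equals $1$ on $[-1,N+1]$ and $0$ off $[-2,N+2]$. To each weight $w$ associate the function
$$f=\xi^{-1}\beta(x)\log w+Q\nu\max\{-1,\min\{x,N+1\}\}-\bar f,$$
where the constant $\bar f$ makes the mean of $f$ on $\{x=0\}$ zero. Then $|\bar f|\le\xi^{-1}\log H$.

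Viewed on $\mathbb C$, the function $f$ is Lipschitz and is constant near $0$ and near $\infty$. It lies in the Cameron–Martin space of $h$. By conformal invariance of the Dirichlet energy, $\|f\|_\nabla^2\le Cmn$. By (5) and (M3), the $D_{h+f}$-length of a path in $\mathcal Z$ is $\kappa$ times its cost, where $\kappa=\nu^{\xi Q}e^{-\xi\bar f}$.

Take $n_0>2\sigma$. Suppose that $\hat h$ is $b$-regular, and let $w$ be given by Lemma 10. Let $P_i$ be a $D_{h+f}$-shortest path from the unit circle to the point $(n,10i)$. It is a $D_{h+f}$-geodesic contained in the closed unit disc, and its length is at most $\kappa(n+\sigma)$.

By Lemma 10, $P_i$ cannot reach $\{x=N\}$, since this would cost at least $2n-\sigma>n+\sigma$. By the same lemma, it cannot meet $\{d=5\}$. So $P_i\subset\{|y-10i|<5\}$. The paths $P_i$ are therefore disjoint, and $\mathrm{Arm}_m(e^{-\nu n},1)$ occurs for $h+f$.

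Now let $m=2$, so that $\kappa$ is bounded above and below by positive constants. Stop $P_i$ when it first hits $\{x=n\}$, and keep only the part after its last preceding visit to $\{x=2\}$. The two resulting geodesics have the following properties.

* By (R1), each has length at least $\kappa(n-2)/b^2$.
* Each is part of a shortest path from the unit circle. So its length is at most the distance from its terminal point to that circle.
* Each has $x$-range exactly $[2,n]$. By (R2), every point of one is joined to a point of the other by a path in $\{1\le x\le n+1\}$ of length at most $10\kappa bH$.

Hence $F(B_1(0);C_2,n/C_2)$ occurs for $h+f$, for a suitable constant $C_2$.

Let $E$ be either of the two events in the statement. Lemma 9, a union bound over the weights, and (1) give
$$e^{-Cmn}\le\sum_f\mathbb P[h+f\in E]\le2^{m(N+1)}e^{Cmn}\,\mathbb P[h\in E]^{1/2}.$$
This proves both bounds. ∎

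### Proof of the lower bound in Theorem 2

By scaling, take $R=1$. Apply Proposition 11 with $m=k$ and
$$n=\max\Big\{n_0,\Big\lceil\frac{5k}{\pi}\log\frac1r\Big\rceil\Big\}.$$
Then $e^{-\pi n/(5k)}\le r$. Since $r\le1/2$, we have $n\le Ck\log(1/r)$, and the bound follows. ∎

### Proof of Theorem 1(b)

**Step 1: prescribing the width.** Let $n\ge n_0$, and suppose that
$$0<\lambda\le \tfrac12\wedge C_22^{-\xi Q},\qquad\log(1/\lambda)\le e^n.\tag{9}$$
Define $s\le1/2$ by $C_2s^{\xi Q}=\lambda$. The field $\tilde h=h(s\,\cdot)-h_s(0)$ has the law of $h$. Its restriction to $B_1(0)$ is independent of $h_s(0)$, which is a centred Gaussian of variance $\log(1/s)$.

Suppose that $h_s(0)\in[-1,0]$ and that $F(B_1(0);C_2,n/C_2)$ occurs for $\tilde h$. By (M3) and (M4), the event
$$F_{\lambda,n}:=F(B_{1/2}(0);\lambda,c_3n\lambda),\qquad c_3=e^{-\xi}C_2^{-2},$$
then occurs for $h$. By Proposition 11 and (9), there is a constant $C_4$ such that
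$$\mathbb P[F_{\lambda,n}]\ge c\,(\log(1/s))^{-1/2}e^{-Cn}\ge e^{-C_4n}.$$

**Step 2: prescribing the harmonic part.** Write $h|_{B_1(0)}=\mathring h+\mathfrak h$, with $\mathring h$ a zero-boundary GFF and $\mathfrak h$ an independent harmonic function. The supremum of $|\mathfrak h|$ on $B_{3/4}(0)$ has a Gaussian tail. So there is a deterministic harmonic function $u_0$, depending on $\lambda$ and $n$, with
$$\sup_{B_{3/4}(0)}|u_0|\le C\sqrt n,\qquad\mathbb P[\mathring h+u_0\in F_{\lambda,n}]\ge\tfrac12e^{-C_4n}.$$

Let $u$ be any harmonic function on $B_1(0)$ with $\sup_{B_{3/4}(0)}|u|\le\sqrt n$. Multiply $u_0-u$ by a fixed cutoff which equals $1$ on $B_{1/2}(0)$ and is supported in $B_{2/3}(0)$. The result has Dirichlet energy at most $Cn$. Since $F_{\lambda,n}$ depends only on the field in $B_{1/2}(0)$, (1) gives a constant $C_5$ such that
$$\mathbb P[\mathring h+u\in F_{\lambda,n}]\ge e^{-C_5n}\tag{10}$$
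for all such $u$ and all $(\lambda,n)$ as in Step 1.

**Step 3: many trials.** It suffices to treat dyadic $\varepsilon$ and a fixed disc $U$ which has rational centre and radius and is disjoint from the unit circle. Set
$$r=\varepsilon^{1/(2\xi(Q+3))},\qquad n=\Big\lfloor\frac{\log(1/r)}{2C_5}\Big\rfloor .$$
For small $\varepsilon$, choose $\lceil1/r\rceil$ disjoint discs $B_r(z_j)\subset U$, and condition on the field outside them. The fields inside the discs are independent zero-boundary GFFs plus harmonic functions $\mathfrak h_j$, and $\mathfrak h_j(z_j)=h_r(z_j)$.

Call $j$ *usable* if
$$|h_r(z_j)|\le3\log(1/r)\qquad\text{and}\qquad\sup_{B_{3r/4}(z_j)}|\mathfrak h_j-h_r(z_j)|\le\sqrt n .$$
The variable $h_r(z_j)$ is a centred Gaussian of variance $\log(1/r)+O_U(1)$. The supremum has a Gaussian tail which does not depend on $j$ or $r$. So each $j$ is unusable with probability at most $\varepsilon^c$, for small $\varepsilon$. By Markov's inequality, at least half the indices are usable, except with probability at most $2\varepsilon^c$.

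For usable $j$, the number $\lambda_j=\varepsilon\,r^{-\xi Q}e^{-\xi h_r(z_j)}$ lies in $[\varepsilon^{3/2},\varepsilon^{1/2}]$. It therefore satisfies (9) when $\varepsilon$ is small. By (M3), (M4) and (10), the event
$$F(B_{r/2}(z_j);\varepsilon,c_3n\varepsilon)$$
has conditional probability at least $e^{-C_5n}\ge r^{1/2}$. These events are conditionally independent. So the probability that none of them occurs is at most
$$2\varepsilon^c+\exp\big(-\tfrac12r^{-1/2}\big).$$
This is summable over dyadic $\varepsilon$. By Borel–Cantelli, a.s. for all small dyadic $\varepsilon$, the disc $U$ contains two disjoint geodesics at Hausdorff distance at most $\varepsilon$, each of length at least $c_3n\varepsilon\ge c\,\varepsilon\log(1/\varepsilon)$. ∎
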